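\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hc}{\mathbb{H}^2_{\mathbb{C}}}
\newcommand{\h}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the limit set of a complex hyperbolic $(3,3,6)$-triangle group:\\ an elementary proof of Acosta's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acosta showed that the limit set of the group uniformizing the cusped manifold \texttt{m023} is connected, is the closure of a countable union of $\RR$-circles and contains a three-component Hopf link, and that the fundamental group of its complement is not finitely generated. We give a short proof that starts from the generating matrices. It rests on two great circles of $S^3$, one inside the limit set and one outside it.
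\end{abstract}

\section{Introduction}

A discrete group $\Gamma$ of isometries of the complex hyperbolic plane $\hc$ divides the sphere at infinity $S^3$ into a limit set $\Lambda$ and a set of discontinuity $\Omega$. When $\Gamma$ acts freely on $\Omega$, it is said to give a \emph{spherical CR uniformization} of the manifold $\Gamma\backslash\Omega$. Triangle groups provide such uniformizations for the Whitehead link complement, by Schwartz \cite{Sch07} and by Parker and Will \cite{PW17}, for the figure eight knot complement, by Deraux and Falbel \cite{DF15}, and for infinitely many Dehn surgeries of the Whitehead link complement, by Acosta \cite{Aco19}. Pictures of several of the limit sets can be found in the work of Alexandre \cite{Ale20}.

This article deals with the group $\Gamma=\Gamma_6$ that uniformizes the census manifold \texttt{m023}. It has index two in a complex hyperbolic $(3,3,6)$-triangle group, and its generators are written in Section~\ref{sec:group}. We give a new proof of the following result.

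\begin{thm}[Acosta \cite{Aco22}]\label{thm:main}
The group $\Gamma_6$ has the following properties.
\begin{itemize}
\item Its limit set $\Lambda$ is connected, and is the closure of a countable union of $\RR$-circles.
\item There is a Hopf link with three components in $\Lambda$.
\item The group $\pi_1(\Omega)$ is not finitely generated.
\end{itemize}
\end{thm}

Acosta's proof starts from the Dirichlet domain that Parker, Wang and Xie \cite{PWX16} obtain with the Poincar\'e polyhedron theorem. He extracts from it a string of beads in the sense of Dutenhefner and Gusevskii \cite{DG04}, deduces that $\Lambda$ contains a topological circle, and shows by a computation that this is an $\RR$-circle. For the last item he proves that the cusp of the uniformization is a quotient of a horotube, and then applies Scott's compact core theorem.

We use none of these tools. The $\RR$-circle $R$ comes from three reflections in the sides of a real hyperbolic triangle with angles $\pi/2,0,0$. In suitable coordinates $R$ is a great circle, and the first two items follow in a few lines each. For the third, we show that another great circle lies in $\Omega$, by means of the Cauchy--Schwarz inequality and one quadratic identity. Disjoint great circles are always linked, and this shows that even $H_1(\Omega;\ZZ)$ is not finitely generated. The uniformization itself serves only to make the base point in the third item irrelevant; see Remark~\ref{rem:base}.

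Several ideas are borrowed. Building a limit set out of $\RR$-circles that touch each other goes back to Schwartz \cite{Sch03}, who proved the first item for a $(4,4,4)$-triangle group. It is well known that right-angled triangle groups preserve a real plane; see Deraux \cite[Section 4]{Der15}. Up to the action of the group, our $\RR$-circle and our Hopf link are those of \cite{Aco22}, and the final step, which shrinks a compact set with a parabolic element, is also taken from there. Lemma~\ref{lem:local} and Proposition~\ref{prop:descent} recover the small part of \cite{PWX16} that we need; we prove the latter by peak reduction, a method due to Whitehead \cite{Whi36}.

\paragraph{Outline of the article}
Section~\ref{sec:background} fixes a model of $\hc$ and lists the classical facts that we use. Section~\ref{sec:group} writes the group in this model. Section~\ref{sec:proof} constructs the $\RR$-circle and proves the three items of the theorem, as Propositions~\ref{prop:connected}, \ref{prop:hopf} and~\ref{prop:pi1}.

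\section{Geometric background}\label{sec:background}

A general reference for this section is Goldman's book \cite{Gol99}.

\subsection{The ball and its reflections}

We give $\CC^3$ the Hermitian product
\[
\h{(x,y,z)}{(x',y',z')}=\bar x x'+\bar y y'-2\bar z z'.
\]
Let $o=(0,0,1)$ and identify $o^\perp$ with $\CC^2$. A vector $\xi\in\CC^2$ also stands for the projective point $[\xi+o]$, so that
\[
\hc=\{\xi\in\CC^2 : |\xi|^2<2\},\qquad S^3=\partial_\infty\hc=\{\xi\in\CC^2 : |\xi|^2=2\}.
\]
We write $g\cdot\xi$ for the projective action of $g\in\mathrm{U}(2,1)$. If $go=o$, it is the linear action of $g$ on $\CC^2$. The distance is given by
\begin{equation}\label{eq:dist}
\cosh^2\frac{d([v],[v'])}{2}=\frac{|\h{v}{v'}|^2}{\h{v}{v}\h{v'}{v'}}.
\end{equation}
If a basis of $\CC^3$ has a real Gram matrix, its real span defines a totally geodesic real hyperbolic plane in $\hc$. The boundary of such a \emph{real plane} is an \emph{$\RR$-circle}.

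A vector $e$ with $\h{e}{e}=2$ defines the \emph{reflection} $I_e(v)=v-\h{e}{v}e$, a unitary involution. We have $gI_eg^{-1}=I_{ge}$ for $g\in\mathrm{U}(2,1)$, and $I_{\lambda e}=I_e$ if $|\lambda|=1$.

\subsection{Limit sets and great circles}

The \emph{limit set} of a discrete group is the set of accumulation points in $S^3$ of the orbit of $0$. A \emph{great circle} is the intersection of $S^3$ with a real vector subspace of $\CC^2$ of dimension $2$. A \emph{Hopf link with three components} is a link isotopic to the intersection of $S^3$ with three distinct complex lines through $0$. We need four classical facts.

\begin{itemize}
\item[(F1)] The limit set is closed and invariant, and does not change on passing to a subgroup of finite index. It is contained in every closed invariant subset of $S^3$ with at least two points \cite{CG74}.
\item[(F2)] A unipotent element $A\neq\mathrm{Id}$ of $\mathrm{U}(2,1)$ fixes exactly one point $u\in S^3$. It acts on $S^3\setminus\{u\}$ as a Heisenberg translation, so $A^n\to u$ uniformly on compact subsets of $S^3\setminus\{u\}$.
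\item[(F3)] In the real hyperbolic plane, the reflections in the sides of a triangle with angles $\pi/2,0,0$ generate a discrete group of finite covolume. Its orbits accumulate at every point of the circle at infinity \cite[Chapter 10]{Bea83}.
\item[(F4)] If $R$ and $C$ are disjoint great circles, then $C$ generates $H_1(S^3\setminus R;\ZZ)\simeq\ZZ$. Indeed, $\CC^2$ is the direct sum of their planes, so $S^3\setminus R$ deformation retracts onto $C$.
\end{itemize}

\section{The uniformizing group}\label{sec:group}

Let $\eta=e^{i\pi/6}$ and $\zeta=\eta^2$. In \cite{Aco22}, following \cite{PW17}, the group $\Gamma$ is defined by the generators
\[
S=\begin{pmatrix}1&\sqrt2\,\bar\zeta&-1\\-\sqrt2\,\zeta&-1&0\\-1&0&0\end{pmatrix},
\qquad
T=\begin{pmatrix}0&0&-1\\0&-1&-\sqrt2\,\bar\zeta\\-1&\sqrt2\,\zeta&1\end{pmatrix},
\]
which preserve the Hermitian product $\bar xz'+\bar yy'+\bar zx'$. The matrix $A=ST\neq\mathrm{Id}$ is upper triangular with ones on the diagonal, so it is unipotent.

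For this product, let $I_1,I_2,I_3$ be the reflections defined by the vectors $(0,\sqrt2\,\zeta,1)$, $(1,\sqrt2\,\bar\zeta,0)$ and $(1,0,1)$. Then $I_3(x,y,z)=(-z,y,-x)$, and one reads off $S=I_3I_1$ and $T=I_3I_2$. The three vectors have the invertible Gram matrix
\[
\begin{pmatrix}2&-i\sqrt3&1\\ i\sqrt3&2&1\\1&1&2\end{pmatrix}.
\]
In the model of Section~\ref{sec:background}, this is also the Gram matrix of
\[
e_1=(\eta,-\eta^2,0),\qquad e_2=(\eta^{-1},-\eta^{-2},0),\qquad e_3=(\sqrt3,1,1).
\]
After an isometric change of coordinates, we can therefore work in that model with $I_j=I_{e_j}$, and we do so from now on. The reflections $I_1$ and $I_2$ fix $o$, and act on $\CC^2$ by
\begin{equation}\label{eq:I12}
I_1(x,y)=(\eta^{-1}y,\eta x),\qquad I_2(x,y)=(\eta y,\eta^{-1}x).
\end{equation}

Let $G=\langle I_1,I_2,I_3\rangle$. This group is discrete, because its matrices in the basis $(e_1,e_2,e_3)$ have entries in $\ZZ[i\sqrt3]$. It contains $\Gamma$ with index two, so its limit set is also $\Lambda$.

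\section{Two great circles}\label{sec:proof}

We first find a great circle $R$ in $\Lambda$, and deduce the first two items of Theorem~\ref{thm:main}. We then find a great circle $C$ in $\Omega$, and deduce the third.

\subsection{A right-angled triangle}

\begin{notat}
Let $a=(\eta^{-1},\eta^2)$ and $b=(\eta,\eta^{-2})$. Let $P\subset\CC^2$ be their real span, and let $R=P\cap S^3$. Another basis of $P$ is
\[
v_1=a+b=(\sqrt3,1),\qquad v_2=b-a=(i,-i\sqrt3).
\]
\end{notat}

\begin{prop}\label{prop:circle}
The great circle $R$ is an $\RR$-circle contained in $\Lambda$.
\end{prop}

\begin{proof}
By \eqref{eq:I12} we have $a=\eta^2I_2e_1$ and $b=\eta^{-2}I_1e_2$, so $I_a$ and $I_b$ belong to $G$. The Gram matrix of $(a,b,o)$ is $\operatorname{diag}(2,2,-2)$. Hence the disk $\{sa+tb : s,t\in\RR,\ s^2+t^2<1\}$ is a real plane, in its Klein model, and its boundary is $R$.

Since $e_3=a+b+o$, the maps $I_a$, $I_b$ and $I_3$ preserve this disk, and act on it as the hyperbolic reflections in the lines $s=0$, $t=0$ and $s+t=1$. These lines bound the triangle with vertices $0,a,b$, whose angles are $\pi/2,0,0$. By (F3), the orbit $G\cdot0$ accumulates at every point of $R$.
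\end{proof}

\subsection{Connectedness of the limit set}

\begin{lemma}\label{lem:A}
We have $A\cdot b=a$. The fixed point of $A$ in $S^3$ is $u=I_1\cdot a=(\eta,1)$, and $u\in\Lambda\setminus R$.
\end{lemma}

\begin{proof}
Let $\bar u=(\eta^{-1},1)$. We have $I_3(u+o)=u+o-\eta^2e_3=\eta^{-2}(\bar u+o)$. With \eqref{eq:I12}, this gives
\[
a\overset{I_1}{\longleftrightarrow}u\overset{I_3}{\longleftrightarrow}\bar u\overset{I_2}{\longleftrightarrow}b,
\qquad I_1\cdot\bar u=\bar u,\quad I_2\cdot u=u,\quad I_3\cdot a=a.
\]
Hence $A=I_3I_1I_3I_2$ sends $b$ to $a$ and fixes $u$. As $a\in\Lambda$, we have $u\in\Lambda$. The only vector of $P$ with second coordinate $1$ is $v_1$, so $u\notin R$.
\end{proof}

\begin{prop}\label{prop:connected}
The set $\Lambda$ is connected, and it is the closure of the countable union of $\RR$-circles $\Gamma\cdot R$.
\end{prop}

\begin{proof}
The second assertion follows from Proposition~\ref{prop:circle} and (F1).

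Let $K$ be the connected component of $\Lambda$ containing $R$. It is closed, and it is preserved by any element of $G$ that sends one point of $K$ into $K$. Since $I_3\cdot a=a$ and $A\cdot b=a$, it is preserved by $I_3$ and $A$. Therefore $K$ contains $\lim A^n\cdot b=u=I_1\cdot a$. So it is preserved by $I_1$, and then by $I_2=I_3I_1I_3A$. By (F1), $K=\Lambda$.
\end{proof}

\subsection{Three linked circles}

\begin{prop}\label{prop:hopf}
Let $W=I_2I_1$. The circles $R$, $WR$ and $W^2R$, which lie in $\Lambda$, form a Hopf link with three components.
\end{prop}

\begin{proof}
Let $J=\operatorname{diag}(i,-i)$. On $\CC^2$ we have $W=\operatorname{diag}(\zeta,\bar\zeta)$, so $W^k=\cos\frac{k\pi}3\,\mathrm{Id}+\sin\frac{k\pi}3\,J$. Let $\varphi$ be the $\RR$-linear map of $\CC^2$ sending $(1,0)$, $(i,0)$, $(0,1)$, $(0,i)$ to
\[
v_1=(\sqrt3,1),\quad v_2=(i,-i\sqrt3),\quad Jv_1=(i\sqrt3,-i),\quad Jv_2=(-1,-\sqrt3).
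\]
For $k=0,1,2$, it maps the complex line spanned by $(\cos\frac{k\pi}3,\sin\frac{k\pi}3)$ onto $W^kP$. Its determinant is $4>0$, so there is a path from $\mathrm{Id}$ to $\varphi$ in $\mathrm{GL}_4(\RR)$. Radial projection onto $S^3$ turns this path into the required isotopy.
\end{proof}

\subsection{A great circle outside the limit set}

To find points of $\Omega$, we confine the orbit of $0$ to twelve caps of the ball.

\begin{notat}
For $k\in\ZZ/12\ZZ$, let
\[
w_k=(\sqrt3\,\eta^k,\eta^{-k})\ \text{ if $k$ is even},\qquad w_k=(\eta^k,\sqrt3\,\eta^{-k})\ \text{ if $k$ is odd}.
\]
Let $\rho_k=I_{w_k+o}$, so that $\rho_0=I_3$, and let $f_k(\xi)=|\h{w_k}{\xi}-3|^2-1$. Finally, let $D=\langle I_1,I_2\rangle$.
\end{notat}

By \eqref{eq:I12}, $I_1w_k=w_{-1-k}$ and $I_2w_k=w_{1-k}$. Thus $D$ permutes the indices transitively, and consecutive indices remain consecutive. In particular, every $\rho_k$ belongs to $G$. Since $\rho_ko=2w_k+3o$, formula \eqref{eq:dist} shows that, for $\xi\in\hc$,
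\begin{equation}\label{eq:sign}
d(\xi,\rho_k\cdot0)-d(\xi,0)\quad\text{has the same sign as}\quad f_k(\xi).
\end{equation}
Note also that $f_k(\xi)\le0$ implies $\Re\h{w_k}{\xi}\ge2$.

\begin{lemma}\label{lem:local}
Let $\xi\in\hc$ satisfy $f_j(\xi)\le0$ and $f_k(\xi)\le0$. Then either $j$ and $k$ are equal or consecutive, or $\{j,k\}=\{m-1,m+1\}$ for an index $m$ with $f_m(\xi)<0$.
\end{lemma}

\begin{proof}
Using $D$, assume that $j=0$. We have $\Re\h{w_0+w_k}{\xi}\ge4$ and $|\xi|^2<2$, so $|w_0+w_k|^2>8$ by the Cauchy--Schwarz inequality. As $|w_0|^2=|w_k|^2=4$, this means that $\Re\h{w_0}{w_k}>0$. This number is $4\cos\frac{k\pi}6$ for even $k$ and $2\sqrt3\cos\frac{k\pi}6$ for odd $k$. Hence $k\in\{0,\pm1,\pm2\}$.

It remains to consider the case $\{j,k\}=\{m-1,m+1\}$. Using $D$ again, assume now that $m=0$. Write $\xi=(x,y)$ and $\ell_n=\h{w_n}{\xi}$. Then $\ell_0=\sqrt3\,x+y$ and $\ell_{\pm1}=\eta^{\mp1}x+\sqrt3\,\eta^{\pm1}y$, so
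\[
\ell_1+\ell_{-1}-\ell_0=2y,\qquad |\ell_1|^2+|\ell_{-1}|^2-|\ell_0|^2=5|y|^2-|x|^2.
\]
Since $f_n(\xi)=|\ell_n|^2-6\Re\ell_n+8$, we obtain
\[
f_1(\xi)+f_{-1}(\xi)-f_0(\xi)=6|y-1|^2+(2-|\xi|^2)>0.
\]
Therefore $f_0(\xi)<0$.
\end{proof}

\begin{prop}\label{prop:descent}
If $\xi\in G\cdot0$ and $\xi\neq0$, then $f_k(\xi)<0$ for some $k$.
\end{prop}

\begin{proof}
Consider the graph with vertex set $G/D$ in which the neighbors of $gD$ are the $g\rho_kD$. It is well defined, because conjugation by $D$ permutes the involutions $\rho_k$. It is connected, because $D$ and $\rho_0$ generate $G$.

Consecutive neighbors of a vertex are adjacent. Indeed, $I_2e_3=e_3-e_2=-I_3e_2$, so $\rho_1=I_2I_3I_2=I_3I_2I_3$. It follows that $\rho_0\rho_1=\rho_1I_2$, so $\rho_1D=\rho_0\rho_1D$ is a neighbor of $\rho_0D$. The same holds for $\rho_{-1}D$, with $I_1$ in place of $I_2$. The general case follows by applying $D$ and then $G$.

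Define the \emph{height} of $gD$ to be $d(\xi,g\cdot0)$. By \eqref{eq:sign}, the height of $g\rho_kD$ minus that of $gD$ has the sign of $f_k(g^{-1}\cdot\xi)$. As $G$ is discrete, only finitely many heights lie below any given bound. Among the paths from $D$ to a vertex of height zero, we can thus choose one whose maximal height $M$ is least, and which, subject to this, reaches the height $M$ as few times as possible.

Suppose that an interior vertex $gD$ of the path has height $M$, and let $g\rho_jD$ and $g\rho_kD$ be the vertices just before and after it. Lemma~\ref{lem:local} applies to $g^{-1}\cdot\xi$. If $j$ and $k$ are equal or consecutive, the path can skip $gD$. Otherwise, $gD$ can be replaced by the strictly lower vertex $g\rho_mD$. Both cases contradict the choice of the path.

Since $D$ has positive height, the height $M$ is therefore reached only at the first vertex. The second vertex $\rho_kD$ is strictly lower, that is, $f_k(\xi)<0$.
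\end{proof}

\begin{lemma}\label{lem:C}
The great circle $C=\{(t,-\bar t) : t\in\CC,\ |t|=1\}$ lies in $\Omega$. The connected component $\Omega_0$ of $\Omega$ that contains it is $G$-invariant.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:descent}, the open set
\[
E=\{\xi\in\CC^2 : \Re\h{w_k}{\xi}<2\text{ for all }k\}
\]
meets $G\cdot0$ only at $0$. Hence $E\cap S^3\subset\Omega$. For $\xi=(t,-\bar t)\in C$ we have $\Re\h{w_k}{\xi}=\pm(\sqrt3-1)\Re(\eta^{-k}t)<2$, so $C\subset\Omega$.

By \eqref{eq:I12}, $I_1$ and $I_2$ preserve $C$, and hence $\Omega_0$. It remains to join $C$, inside $\Omega$, to a fixed point of $I_3$. Let $\xi_\theta=\sqrt2(\cos\theta,-\sin\theta)$ for $\frac\pi{12}\le\theta\le\frac\pi4$, so that $\xi_{\pi/4}\in C$. We have
\[
\Re\h{w_k}{\xi_\theta}=
\begin{cases}
2\sqrt2\cos(\theta+\frac\pi6)\cos\frac{k\pi}6&\text{if $k$ is even},\\[2pt]
2\sqrt2\cos(\theta+\frac\pi3)\cos\frac{k\pi}6&\text{if $k$ is odd}.
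\end{cases}
\]
This is less than $2$, except when $k=0$ and $\theta=\frac\pi{12}$. So the arc lies in $\Omega$, except perhaps for its endpoint $q=\xi_{\pi/12}$. There $\h{w_0}{q}=2$, which means that $I_3\cdot q=q$.

Suppose that $q\in\Lambda$. If $\xi\in G\cdot0$ is close enough to $q$, then $\xi$ and $I_3\cdot\xi$ are nonzero, and all the $f_k$ with $k\ne0$ are positive at both points. By Proposition~\ref{prop:descent} and \eqref{eq:sign}, both points are strictly closer to $I_3\cdot0$ than to $0$. This is impossible, because $I_3$ is an isometric involution. Hence $q\in\Omega_0$, and $I_3$ preserves $\Omega_0$.
\end{proof}

\subsection{The fundamental group of the set of discontinuity}

\begin{prop}\label{prop:pi1}
The group $H_1(\Omega_0;\ZZ)$ is not finitely generated. Consequently, neither is $H_1(\Omega;\ZZ)$, nor is $\pi_1(\Omega,\xi)$ for $\xi\in\Omega_0$.
\end{prop}

\begin{proof}
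Suppose that finitely many loops generate $H_1(\Omega_0;\ZZ)$. Since $A$ preserves $\Omega_0$, their images under $A^n$ also generate it, for every $n$. By Lemma~\ref{lem:A}, the fixed point $u$ of $A$ lies neither on these loops nor on $R$. By (F2), for large $n$ the images lie in a small ball of $S^3$ around $u$ that is disjoint from $R$. The map
\[
H_1(\Omega_0;\ZZ)\longrightarrow H_1(S^3\setminus R;\ZZ)
\]
is therefore zero. But $C\subset\Omega_0$ and $R\subset\Lambda$ are disjoint great circles, so by (F4) the class of $C$ has nonzero image. This contradiction proves the first assertion. The others follow, because $H_1(\Omega_0;\ZZ)$ is a direct summand of $H_1(\Omega;\ZZ)$ and is the abelianization of $\pi_1(\Omega,\xi)$.
\end{proof}

\begin{rem}\label{rem:base}
Theorem~\ref{thm:main} is stated without a base point because, in its setting, $\Gamma\backslash\Omega$ is known to be a connected manifold \cite{Aco19}. The group $\Gamma$ thus permutes the components of $\Omega$ transitively, and the invariant component $\Omega_0$ is the whole of $\Omega$. None of the proofs above uses this fact.
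\end{rem}

\end{document}
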